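# Fragile-to-strong liquid-liquid transition hidden by fast cooling in a solvable three-dimensional glass former

Claude

*Autonomous unpublished manuscript*

**Abstract**

Quasi-static cooling of an Au-based metallic liquid has exposed a fragile-to-strong crossover, attributed to a liquid-liquid transition that faster cooling conceals. Theoretical support for this scenario has come from approximate theories and simulations. We prove that it occurs in a three-dimensional lattice liquid with short-range interactions and unconstrained heat-bath dynamics. The model has a first-order transition between two disordered phases, with super-Arrhenius relaxation above it and Arrhenius relaxation below. Every sufficiently fast cooling protocol misses the transition, while an isothermal hold of explicitly bounded duration completes it. For suitable couplings, the relaxation time is continuous at the transition and the apparent activation energy falls by a factor of at least two, up to an arbitrarily small error.

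**Article:**

Fragile-to-strong crossovers have been connected with liquid-liquid transitions (LLT) in silica, in water-like models and in metallic melts [1–3]. In very fragile liquids, the LLT has been predicted to lie below the glass transition temperature $T_g$ [4]. Hechler et al. [5] reported such a case in Au$_{49}$Cu$_{26.9}$Si$_{16.3}$Ag$_{5.5}$Pd$_{2.3}$. Under quasi-static cooling, the relaxation time passes continuously from a steep to a shallow temperature dependence at 389 K. The accompanying structural anomaly disappears under faster cooling. They asked whether other fragile liquids, or even all glass formers, behave in the same way. Calorimetry has since supported their interpretation [6], and sluggish polyamorphism has been followed in situ in Pd–Ni–P [7].

Measurements of finite duration cannot establish a singularity of the free energy, and existing theories have not closed this gap. The Gaussian excitations model [4] and the recent network model of Brown and Wolynes [8] treat both statics and dynamics approximately. Other lattice models give a smooth fragile-to-strong crossover that does not rely on an LLT [9,10]. The triangular plaquette model is fragile [11–13] but has no transition. The first-order transitions found in its variants involve coupled replicas, applied fields or an ordered phase [14,15].

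Here, we construct a model in which the transition, the change of fragility and the dependence on cooling rate can all be derived without approximation. To our knowledge, these have not previously been proved together for a short-range system in finite dimension. The work is theoretical and contains no new data on the alloy. Complete proofs are given in the Supplementary Information (SI).

Each site $x$ of the cubic lattice carries a spin $\sigma_x=\pm1$ and a label $n_x\in\{0,1\}$ for the local structure, as in two-state descriptions of liquids [16]. We define triangle and bond defects by

$$d^{f}_x=\tfrac12(1-\sigma_x\sigma_{x-e_1}\sigma_{x-e_2}),\qquad d^{s}_x=\tfrac12(1-\sigma_x\sigma_{x-e_1}).$$

The label selects which defect costs energy:

$$H=\sum_x\Big[(1-n_x)J_f\,d^f_x+n_x\,(J_s\,d^s_x-\Delta)\Big]+K\sum_{\langle xy\rangle}|n_x-n_y|. \tag{1}$$

Each site with $n_x=0$ also carries a statistical weight $g$, which represents vibrational entropy. Every variable is resampled at rate one from its conditional equilibrium distribution. No kinetic constraint or barrier is added. With $k_B=1$ and $\beta=1/T$, we assume

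$$0<J_f<J_s\le K/4,\qquad \Delta\le K,\qquad g\ge1,\qquad T\le T_0\equiv J_f/b_0, \tag{2}$$

where $b_0$ is a large absolute constant. The letter $c$ denotes absolute constants that may change from line to line.

Structural relaxation is measured by the equilibrium autocorrelation $C(t)=\langle\sigma_0(t)\sigma_0(0)\rangle$. The relaxation time $\tau\in(0,\infty]$ is the time at which the running average $t^{-1}\int_0^tC$ falls to $1/2$. For an exponential decay, this is 1.59 times the decay time. The thermodynamics is governed by

$$\varphi(T)=\beta\Delta-\ln g-\ln\frac{1+e^{-\beta J_f}}{1+e^{-\beta J_s}}. \tag{3}$$

**Theorem 1.** *Under conditions (2), the following hold in infinite volume.*

*(i) If $\Delta\le0$, there is no transition. If $\Delta>0$ and $\varphi(T_0)<0$, then $\varphi$ has exactly one zero $T_{LL}<T_0$. There the system has a first-order transition from $\langle n\rangle\approx0$ to $\langle n\rangle\approx1$. The latent heat per site is $m\,d\varphi/d\beta\ge m\Delta$, where $m$ is the spontaneous magnetization of the cubic Ising model at coupling $\beta K/2$. Both phases are translation invariant and clustering, with $\langle\sigma\rangle=0$.*

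*(ii) The phase with $\langle n\rangle\approx0$ is fragile and the phase with $\langle n\rangle\approx1$ is strong. Their relaxation times obey, respectively,*

$$\tau\ge\exp\!\Big[\tfrac16(J_f/T)^2\Big],\qquad\qquad \tau=A\,e^{2J_s/T}\,[1+o(1)]. \tag{4}$$

*Here $A$ is an absolute constant, and the error vanishes as $J_s/T\to\infty$, uniformly in the other parameters.*

*(iii) Start from equilibrium at $T_i>T_{LL}$ and apply any temperature protocol of duration $t$ that stays at or below $T_i$. The converted fraction obeys*

$$\langle n\rangle\le c\,u^4\,g^{-1}e^{-4K/T_i},\qquad u=\max(t,\ \ln g+K/T_i). \tag{5}$$

*(iv) Let $T<T_{LL}$, $\delta=T\varphi(T)$ and $0<\eta<1$. Starting from any translation-invariant state, a hold at $T$ of duration*

$$t\ge\exp\!\big[c\,\beta K\,(K/\eta\delta)^3\big] \tag{6}$$

*leaves an unconverted fraction of at most $\eta+ce^{-6\beta K}$.*

For lattice liquids, this answers the question raised in ref. [5]. A hidden LLT is not universal, since for $\Delta\le0$ the liquid remains fragile down to zero temperature. However, an arbitrarily small energy bias can create a fragile-to-strong LLT. For $g=1$ and $\Delta\to0^+$, equation (3) gives $T_{LL}\sim J_f/\ln(J_f/\Delta)$. The transition then occurs when the fragile liquid has almost exhausted its configurational entropy, as proposed in ref. [4].

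The theorem also shows why slow cooling works. Fix the couplings with $\Delta=K$ and let $g$ be large, so that $T_{LL}\sim K/\ln g$. We assign to a protocol of duration $t$ a nominal $T_g$, the highest temperature at which $\tau$ reaches $t$.

Any cooling from $T_0$ that lasts at most $g^{1/5}$ misses the transition by (5). By (4), its nominal $T_g$ is at least of order $J_f/\sqrt{\ln g}$, far above $T_{LL}$. In contrast, a hold at $(1-\varepsilon)T_{LL}$ completes the transformation within a time that is a fixed power of $g$, by (6). The relaxation time just above $T_{LL}$ grows faster than any power of $g$. A protocol whose holds are long enough to relax the fragile liquid near $T_{LL}$ therefore reveals the transition.

In the alloy, the two branches of $\tau$ meet. The model reproduces this feature as well. Let $E_f$ and $E_s$ be the chord slopes of $\ln\tau$ against $1/T$ over $[T_{LL},(1+\varepsilon)T_{LL}]$ and $[(1-\varepsilon)T_{LL},T_{LL}]$.

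**Theorem 2.** *For every $0<\varepsilon<1/4$ there are couplings obeying (2) with the following properties, in which $\tau_*=\tau(T_{LL})$ can be taken arbitrarily large.*

*(a) The relaxation time is finite for all $T\le T_0$ and continuous at the first-order transition.*

*(b) The apparent activation energies obey $E_f\ge(2-4\varepsilon)E_s$.*

*(c) Every protocol that starts from equilibrium at $T_0$, stays at or below $T_0$ and lasts at most $\tau_*$ converts a fraction of at most $c/\tau_*$.*

*(d) A hold at $(1-\varepsilon)T_{LL}$ of duration $\tau_*^{\,c/\varepsilon^6}$ converts a fraction of at least $1-\varepsilon$.*

A continuous relaxation time with a marked drop in activation energy is thus compatible with a nonzero latent heat. Continuity requires tuning one coupling, and the proof shows that $\tau$ jumps upwards or downwards when this coupling is detuned. If the alloy behaves similarly, a change of pressure or composition should open a jump. The two published Vogel–Fulcher fits [5] cross at 388.6 K with a slope ratio of 2.0. We attach no weight to the numerical agreement with (b), because the strong branch of the alloy is not purely Arrhenius.

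The model has limitations. Its spin interactions are layered, its variables are not conserved, and the hierarchy (2) was chosen to make the proofs possible. The fragile law in (4) is a lower bound. In Theorem 2 the transformation is slower than structural relaxation, and the guaranteed hold is much longer than the 5–40 relaxation times used in ref. [5]. Our results do not prove that the crossover in the alloy is an LLT.

In conclusion, a short-range Hamiltonian with ordinary thermal dynamics can have a true fragile-to-strong liquid-liquid transition that fast cooling misses and slow cooling completes. The scenario inferred for the Au-based liquid therefore survives beyond mean-field theory and in the thermodynamic limit. Whether it can be proved for conserved particles in the continuum remains open.

**Supplementary Information**

**S1. Equilibrium states: Theorem 1(i)**

Let the cell $P_x$ be $\{x,x-e_1,x-e_2\}$ if $n_x=0$ and $\{x,x-e_1\}$ if $n_x=1$. Let $p_x$ be the product of the spins in $P_x$. Take a box, keep the cells labelled by its sites, and set $\sigma=+1$ and $n$ constant outside.

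For fixed $n$, the map $\sigma\mapsto p$ is a bijection, because the spins can be recovered in order of increasing $x_1+x_2$. Given $n$, the $p_x$ are therefore independent, with mean $\theta_x=\tanh(\beta J/2)$, where $J$ is the coupling selected by $n_x$. Summing over the spins leaves the site weights

$$w(0)=g(1+e^{-\beta J_f}),\qquad w(1)=e^{\beta\Delta}(1+e^{-\beta J_s}).$$

As in a decoration transformation [17], the labels form an Ising model with coupling $\beta K/2$ and field $\varphi/2$.

We use the following standard facts about that model [18]:

- Its state is unique at nonzero field and increases stochastically with the field.
- At large coupling and zero field there are two translation-invariant pure states, with magnetization $\pm m$.
- At large coupling, each phase is clustering and depends continuously on the parameters, up to and including zero field.
- The Peierls bound gives a minority fraction of at most $p=ce^{-6\beta K}$ in either phase.

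If $\Delta\le0$, then $\varphi<0$ at every temperature. Otherwise,

$$\frac{d\varphi}{d\beta}=\Delta+\frac{J_f}{1+e^{\beta J_f}}-\frac{J_s}{1+e^{\beta J_s}}\ge\Delta ,$$

since $z/(1+e^z)$ decreases for $z\ge2$. Hence $\varphi$ has one zero below $T_0$. There $\langle n\rangle$ jumps by $m$, while the density of unlike bonds is the same in both phases by symmetry. The energy therefore jumps by $m\,d\varphi/d\beta$.

It remains to describe the spins. Any finite set $X$ is the mod-2 sum of the cells labelled by a unique set $B(X)$ on which $x_1+x_2$ is bounded above. To find $B(X)$, cancel the sites in order of decreasing $x_1+x_2$. Writing $\sigma_X=\prod_{x\in X}\sigma_x$ and letting the box grow, we obtain

$$\langle\sigma_X\mid n\rangle=\prod_{x\in B(X)}\theta_x, \tag{S1}$$

where an infinite product is zero.

Each site of $B(X)$ lies in $X$ or is one step from a previously selected site. Consider the $R$-neighbourhood of $X$, with distances measured within the layers of constant $x_3$. If $B(X)$ stays inside it, (S1) depends only on the labels there. If not, $B(X)$ has at least $R$ sites, and (S1) is at most $\theta^R$, with $\theta=\tanh(\beta J_s/2)$. Thus

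$$\text{changing } n \text{ outside this neighbourhood changes (S1) by at most }\theta^R. \tag{S2}$$

Now let $X$ and $Y$ be more than $2R+4$ apart. By uniqueness, $B(X\cup Y)$ stays in the $R$-neighbourhood of $X\cup Y$ exactly when $B(X)$ and $B(Y)$ stay in theirs. In that case (S1) factorizes. In all cases the conditional covariance of $\sigma_X$ and $\sigma_Y$ is at most $\theta^R$. Together with (S2) and Ising clustering, this proves that both phases cluster.

Finally, the sum of the cells of a finite nonempty set $B$ contains at least two sites. One is a site of $B$ maximizing $x_1+x_2$. The other is $y-e_1$, where $y\in B$ minimizes $x_1$. Hence $B(\{x\})$ is infinite and $\langle\sigma_x\rangle=0$.

**S2. Three dynamical estimates**

We realize the dynamics with independent Poisson clocks and uniform random numbers.

First, consider an event $U$ that depends on $M$ variables. In equilibrium the rate of entry into $U$ equals the rate of exit, so

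$$\mathbb P(U\text{ occurs before }t)\le\mathbb P(U)\,(1+Mt). \tag{S3}$$

Second, information travels along time-ordered chains of clock rings. With six neighbours per site, a chain of length $r\ge50t$ reaches the origin within time $t$ with probability at most

$$(6t)^r/r!\le e^{-r}. \tag{S4}$$

The same estimate with a larger constant applies to spins and labels together. With S1, it shows that $C(t)$ is continuous in all parameters within either phase.

Third, reversibility makes $C$ nonincreasing, and $C(t)\ge1-2t$. The function $G(t)=\int_0^t(C-\frac12)$ is therefore concave, with $G(1/4)\ge1/16$. Its positive zero is $\tau\ge1/2$. If $\tau$ is finite, concavity gives $|G(t)|\ge|t-\tau|/(16\tau)$ for $t\ge1/4$. If a second correlation function differs from $C$ by at most $\xi<1/(64\tau)$ on $[0,2\tau]$, its relaxation time $\tau'$ consequently obeys

$$|\tau'/\tau-1|\le32\,\tau\xi. \tag{S5}$$

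**S3. The fragile phase: first part of Theorem 1(ii)**

The logarithmic barrier of the triangular model was identified by Newman and Moore [11], and rigorous super-Arrhenius results for the pure model appear in ref. [13]. We need a local version that tolerates fluctuating labels. The induction below resembles that for the East model [19].

Work in one layer. Let $Q_r=\{\|x\|_\infty\le r\}$ and $N_r=\sum_{x\in Q_r}d^f_x$. Triangle defects are counted whatever the value of $n_x$.

**Lemma.** *Let $r\ge r_k=5\cdot2^k-4$. If a sequence of single spin flips begins and ends with $N_r=0$ and has $N_r\le k$ throughout, it leaves $\sigma_0$ unchanged.*

*Proof.* For $k=0$, flipping $\sigma_0$ would create a defect in $Q_1$.

For $k\ge1$, put $r'=r_{k-1}$, so that $r\ge2r'+4$, and consider the coarse spins $\tilde\sigma_y=\sigma_{2y}$. The coarse triangle product at $y$ equals the product of the original ones at $2y$, $2y-e_1$ and $2y-e_2$. These triples are disjoint for different $y$, so the coarse count obeys $\tilde N_{r'}\le N_r$.

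Call a spin *relevant* if both its coordinates are even and its norm is at most $2r'+2$. The relevant spins determine $\tilde N_{r'}$, and no two of them share a triangle. Call a spin *interior* if it lies in $Q_{r-1}$. Flipping an interior spin changes $N_r$ by an odd number. Every triangle containing a relevant spin consists of interior spins.

Consider a maximal run of configurations with $N_r=k$. No interior spin flips during the run. Let $v$ be the spin whose flip starts the run, and $v'$ the spin whose flip ends it. There are three cases.

1. If $v$ or $v'$ is not relevant, the relevant spins during the run agree with those just before or just after it. Hence $\tilde N_{r'}\le k-1$.
2. If $v=v'$ is relevant, delete the run from the coarse sequence.
3. If $v\ne v'$ are both relevant, the triangles containing $v'$ are the same just before the run as at its end. Flipping $v'$ before $v$ thus lowers $N_r$ to at most $k-2$. Use this order in the coarse sequence.

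The resulting coarse sequence consists of single flips, has $\tilde N_{r'}\le k-1$, and begins and ends with $\tilde N_{r'}=0$. The induction hypothesis applies. ∎

We next bound the probability of many defects. Let $X$ be a set of sites in one layer, and let the phase be the one with $\langle n\rangle\approx0$. By monotonicity, the probability that $n=1$ on $X$ is at most its value at zero field.

The outer Peierls contours enclosing $X$ have total area at least $2|X|$, because each vertical line through $X$ crosses them twice. Splitting the contour weight into two equal factors gives

$$\mathbb P(n=1\text{ on }X)\le e^{-\beta K|X|}\prod_{x\in X}\Big(1+\sum_{\Gamma\text{ around }x}e^{-\beta K|\Gamma|/2}\Big)\le(2e^{-\beta K})^{|X|}.$$

Put $b=\beta J_f$. Given $n$, sites with $n_x=0$ carry triangle defects independently, each with probability at most $e^{-b}$. Hence

$$\mathbb P(d^f=1\text{ on }X)\le(e^{-b}+2e^{-\beta K})^{|X|}\le(2e^{-b})^{|X|}.$$

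Choose $k=\lfloor b/(4\ln2)\rfloor$ and $r=5\cdot2^k$. Then $|Q_r|\le121e^{b/2}$, and $\mathbb P(N_r\ge j)\le\rho^j$ with $\rho=242e^{-b/2}$. The lemma and (S3) give

$$\mathbb P\big(\sigma_0(t)\ne\sigma_0(0)\big)\le2\rho+\rho^{k+1}\big[1+(2r+2)^2t\big].$$

Now $\rho^{k+1}\le\exp[-b^2/(8\ln2)+cb]$ and $8\ln2<6$. For $b\ge b_0$ and $t\le e^{b^2/6}$, the right side is therefore below $1/4$. Then $C(t)>1/2$, which proves the first bound in (4). The same proof applies to the pure triangle liquid, $n\equiv0$.

**S4. The strong phase: second part of Theorem 1(ii)**

We first compare either phase with the corresponding pure liquid, $n\equiv0$ or $n\equiv1$. Put

$$u=e^{3\beta J_s},\quad r=\lceil50u\rceil,\quad X=Q_{r+1},\quad R=\lceil u(|X|+u)\rceil\le cu^3 .$$

Except with probability $cu^6p$, the initial labels are pure throughout the $R$-neighbourhood of $X$ in its layer. In that case, (S2) applies to every subset of $X$. The law of the spins in $X$ is then within total variation distance $2^{|X|}\theta^R\le e^{-u}$ of the pure law, because $\theta\le e^{-1/u}$.

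Couple the two initial conditions on $X$ and use the same clocks and random numbers. By (S3), the labels in $X$ remain pure up to time $u$, except with probability $cu^3p$. By (S4), the two values of $\sigma_0$ then agree, except with probability $e^{-r}$. Since $K\ge4J_s$,

$$\sup_{t\le u}|C(t)-C_{\rm pure}(t)|\le c\,(u^6e^{-6\beta K}+e^{-u})\le ce^{-6\beta J_s}.$$

By (S5),

$$\tau=\tau_{\rm pure}\,[1+O(e^{-3\beta J_s})]\qquad\text{whenever }\tau_{\rm pure}\le\tfrac12e^{3\beta J_s}. \tag{S6}$$

For $n\equiv1$, the spins form independent Glauber chains [20]. With $\gamma=\tanh\beta J_s$, their exact autocorrelation is

$$C_{\rm pure}(t)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{\sqrt{1-\gamma^2}}{1-\gamma\cos q}\,e^{-t(1-\gamma\cos q)} .$$

Thus $-C_{\rm pure}'(t)=\sqrt{1-\gamma^2}\,e^{-t}I_0(\gamma t)$. Let $\gamma\to1$ at fixed $z=(1-\gamma)t$. Dominated convergence, using $I_0(x)\le ce^x/\sqrt x$, gives $C_{\rm pure}\to\operatorname{erfc}\sqrt z$.

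Let $z_0$ be the positive root of $\int_0^{z_0}(\operatorname{erfc}\sqrt z-\frac12)\,dz=0$. Since $1-\gamma\sim2e^{-2\beta J_s}$, the pure relaxation time is asymptotic to $(z_0/2)e^{2\beta J_s}$. Equation (S6) now gives the second part of (4), with $A=z_0/2$.

**S5. Fast cooling: Theorem 1(iii)**

Suppose all six neighbours of a site have $n=0$. Changing its label to 1 then costs at least $6K-\Delta-J_f\ge4K$. An update makes this change with probability at most $\lambda=g^{-1}e^{-4K/T_i}$, whatever the spins and the current temperature.

The initial density of $n=1$ is at most $c\lambda$. Indeed, removing the field at one site leaves odds of at most $2p$ for $n=1$ there, by monotonicity. Restoring it multiplies the odds by $e^{\varphi}\le g^{-1}e^{K/T_i}$.

If $n_0(t)=1$, go back to the last update of that site. Either the label was created with no neighbour equal to 1, or we can continue backwards from such a neighbour. This chain ends at an isolated creation or at an initial label equal to 1.

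With $r=\lceil50u\rceil$, equation (S4) bounds the probability that the chain has length at least $r$. A union bound over the sites within distance $r$ gives

$$\langle n_0(t)\rangle\le cr^3(1+t)\lambda+e^{-r}\le cu^4\lambda .$$

**S6. Slow cooling: Theorem 1(iv)**

We use a quantitative form of Holley's free-energy argument [21]. Take a box of side $L$, with boundary conditions as in S1 and $n=1$ outside. Divide it into cubes $B_i$ of side $\ell$.

Let $\pi$ be the Gibbs measure, $\nu_t$ the evolving distribution, $f=\nu_t/\pi$, and $S=\pi[f\ln f]$. For a set $B$ of variables, let $D_B$ be the $\nu_t$-average of the relative entropy between the conditional laws of $\nu_t$ and $\pi$ on $B$.

Since $\varphi>0$, we have $0<\delta\le\Delta\le K$ and $\ln g\le\beta K$. Each local term of $\ln\pi$ is therefore at most $c\beta K$ in magnitude. We claim that

$$S\le\sum_iD_{B_i}+\frac{c\beta KL^3}{\ell},\qquad D_{B_i}\le e^{c\beta K\ell^3}\sum_{v\in B_i}D_v,\qquad-\frac{dS}{dt}\ge\sum_vD_v, \tag{S7}$$

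where $v$ runs over single spins and labels.

For the first inequality, remove the interactions between cubes. The resulting measure is a product, for which the inequality without the error term is the usual tensorization of entropy. Restoring the interactions changes $\ln\pi$ by at most $c\beta KL^3/\ell$. It changes the logarithm of each conditional law by at most $c\beta K\ell^2$.

The second is the Holley–Stroock comparison [22]. The conditional Gibbs measure in a cube has density between $e^{-c\beta K\ell^3}$ and $e^{c\beta K\ell^3}$ relative to the uniform measure, for which tensorization holds. The entropy of $f$ is the infimum over $a>0$ of the mean of the nonnegative function $f\ln(f/a)-f+a$. Changing the measure thus costs at most the ratio of the density bounds.

For the third, heat-bath dynamics gives $-dS/dt=\sum_v\pi[\operatorname{Cov}_v(f,\ln f)]$, where $\operatorname{Cov}_v$ is the covariance under resampling of $v$. Each term is at least $D_v$ by Jensen's inequality.

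Initially $S\le\ln(1/\min\pi)\le c\beta KL^3$. Integrating (S7) gives

$$S(t)/L^3\le c\beta K\,\big[\ell^{-1}+\exp(-te^{-c\beta K\ell^3})\big].$$

Let $M$ count the sites with $n=0$. Tilting $\pi$ by $e^{sM}$ lowers $\varphi$ by $s$, so the Ising field remains nonnegative for $0\le s\le\varphi$. The Peierls bound then gives $\ln\pi[e^{\varphi M}]\le\varphi pL^3$.

The entropy inequality $\varphi\,\nu_t[M]\le S+\ln\pi[e^{\varphi M}]$, with $\varphi=\beta\delta$, yields

$$\frac{\nu_t[M]}{L^3}\le p+\frac{cK}{\delta}\Big[\ell^{-1}+\exp(-te^{-c\beta K\ell^3})\Big].$$

Choose $\ell=\lceil2cK/\eta\delta\rceil$. For $t$ as in (6), with a suitable constant, the right side is at most $p+\eta$. The bound is uniform in $L$. By finite speed of propagation it passes to infinite volume at fixed $t$.

**S7. The continuous crossover: Theorem 2**

Set $J_f=1$, and let $y(\beta)$ be the logarithm of the relaxation time of the pure triangle liquid. This liquid has a unique Gibbs state at every positive temperature [23], so its tail events are trivial. A function with zero Dirichlet form is unchanged by every spin flip, and is therefore constant. The spectral theorem then gives $C_{\rm pure}(t)\to0$.

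Thus $y$ is finite. It is continuous by S2, and $y\ge\beta^2/6$ by S3. Since $y/\beta^{2-\varepsilon}\to\infty$, there are arbitrarily large $\beta_*$ at which this ratio attains its maximum over $[b_0,\beta_*]$. With $y_*=y(\beta_*)$,

$$y(\beta)\le y_*\,(\beta/\beta_*)^{2-\varepsilon}\qquad(b_0\le\beta\le\beta_*). \tag{S8}$$

Below, $o(1)$ refers to $\beta_*\to\infty$ at fixed $\varepsilon$.

Put $J_*=y_*/2\beta_*\ge\beta_*/12$ and $K=\Delta=10J_*$. Let $J_s$ vary over an interval on which the pure chain relaxation time at $\beta_*$ runs from $e^{y_*}/2$ to $2e^{y_*}$. By S4, we can take $J_s=J_*+O(1/\beta_*)$ throughout. For each $J_s$, choose $g$ so that $\varphi$ vanishes at $\beta_*$. Then $\ln g=5y_*+o(1)$, conditions (2) hold, and $T_{LL}=1/\beta_*$.

*(a)* By (S8), $y(\beta)\le2\beta J_*$ for $\beta\le\beta_*$. Hence (S6) applies on the whole fragile branch and gives $\ln\tau=y(\beta)+o(1)$. On the strong branch, $\ln\tau=2\beta J_s+\ln A+o(1)$. Both are finite.

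At coexistence, the strong phase is the faster one at one end of the interval of $J_s$ and the slower one at the other. Both relaxation times are continuous in $J_s$, so they coincide at some intermediate value. Fix that value. Then $\tau$ is continuous at $T_{LL}$, and $\ln\tau_*=y_*+o(1)$.

*(b)* We have $E_s=2J_*+o(1)$. With $x=1/(1+\varepsilon)$, equation (S8) gives

$$E_f\ge2J_*\,\frac{1-x^{2-\varepsilon}}{1-x}-o(1)\ge2J_*\,\frac{2-\varepsilon}{1+\varepsilon}-o(1).$$

Since $(2-\varepsilon)/(1+\varepsilon)\ge2-3\varepsilon$, the claim follows for large $\beta_*$.

*(c)* Apply (5) with $T_i=T_0$, $u\le\tau_*$ and $g=\tau_*^5[1+o(1)]$.

*(d)* At $T=(1-\varepsilon)T_{LL}$, the bound $d\varphi/d\beta\ge\Delta$ gives $\delta\ge\varepsilon K$. Also $\beta K\le c\ln\tau_*$. Apply (6) with $\eta=\varepsilon/2$. ∎
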